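\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\tin}{\mathsf{tree}\textnormal{-}\alpha}
\newcommand{\ascol}{\alpha\textnormal{-}\mathsf{scol}}
\newcommand{\SR}{\mathsf{SReach}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\ld}{\mathsf{load}}
\newcommand{\C}{\mathcal C}

\title{Strongly sublinear tree-independence number and\\ polynomial strong $\alpha$-coloring numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Munaro (arXiv 2026) showed that strongly sublinear tree-independence number, strongly sublinear clique-based separators, and clique-dependent polynomial expansion are equivalent for hereditary classes. We characterize these classes by a local condition. They are exactly the hereditary classes whose graphs have a vertex ordering in which, for every $r$, every strongly $r$-reachable set has independence number polynomial in $r$. They are also exactly those in which the tree-independence number is $O(\alpha(G)^{1-\varepsilon})$ for some $\varepsilon>0$, regardless of the number of vertices. It follows that these classes have bounded $\alpha$-degeneracy, that the property is preserved by odd powers, and that an independent set of size $k$ can be found in time $f(k)n^{O(k^{1-\varepsilon})}$. Munaro proposed that polynomial-rate fractional $\tin$-fragility is another equivalent condition. We show that this holds up to a factor polylogarithmic in $\alpha(G)$, and that without this factor it fails already for pseudo-disk graphs.
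\end{abstract}

\section{Introduction}

The tree-independence number $\tin(G)$ of a graph $G$ is the least $k$ such that $G$ has a tree decomposition whose bags have independence number at most $k$ \cite{DMS,Yolov}. A class has \emph{strongly sublinear tree-independence number} if its $n$-vertex graphs satisfy $\tin(G)=O(n^{1-\varepsilon})$ for some $\varepsilon>0$. Munaro \cite[Theorem~1.1]{Munaro} proved that, for hereditary classes, this is equivalent to seven other properties, among them clique-dependent polynomial expansion and having clique-based separators of strongly sublinear weight. Examples include hereditary classes of polynomial expansion, chordal graphs, pseudo-disk graphs, and intersection graphs of convex fat objects in a fixed dimension.

These properties give bounds that grow with the number of vertices or with the clique number. Disk graphs, in contrast, have a structure that depends on neither. Order the disks by decreasing radius. Then only $O(r^2)$ pairwise disjoint earlier disks can be reached from a given disk in $r$ steps through later disks. We show that an ordering of this kind exists in every class covered by Munaro's theorem, and characterizes these classes.

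Let $\preceq$ be a linear ordering of $V(G)$. A vertex $u\preceq v$ is \emph{strongly $r$-reachable} from $v$ if there is a $v,u$-path of length at most $r$ whose internal vertices come after $v$. The set of these vertices, which includes $v$, is denoted by $\SR_r(v)$. The strong coloring numbers of Kierstead and Yang \cite{KY} measure the size of these sets. In the spirit of \cite{Awesome}, we define the \emph{strong $\alpha$-coloring numbers} by
\[
\ascol_r(G):=\min_{\preceq}\ \max_{v\in V(G)}\ \alpha(G[\SR_r(v)]).
\]
The case $r=1$ bounds the \emph{$\alpha$-degeneracy}, or inductive independence number \cite{YB}. This is the least $k$ such that every nonnull induced subgraph has a vertex whose neighborhood has independence number at most $k$.

\begin{theorem}\label{main}
For a hereditary class $\C$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\C$ has strongly sublinear tree-independence number;
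\item there are $c,\varepsilon>0$ such that $\tin(G)\le c\,\alpha(G)^{1-\varepsilon}$ for all $G\in\C$;
\item there are $c,a>0$ such that $\ascol_r(G)\le cr^a$ for all $G\in\C$ and $r\ge1$;
\item there are $c,a>0$ such that every $G\in\C$ has one ordering satisfying $\alpha(G[\SR_r(v)])\le cr^a$ for all $v\in V(G)$ and all $r\ge1$.
\end{enumerate}
\end{theorem}

Several special cases have been studied. For pseudo-disk graphs, the case $r=1$ of (iii) is a theorem of Pinchasi \cite{Pinchasi}. Dallard, Milani\v c, Munaro, and Yang \cite{DMMY} bounded the $\alpha$-degeneracy of classes of bounded layered tree-independence number. Under (i) alone, Munaro \cite{Munaro} obtained the weaker conclusion that degeneracy is polynomial in the clique number. For classes of bounded degeneracy, size and independence number agree up to a constant factor. There, (i)$\Rightarrow$(iii) becomes the question whether polynomial expansion forces polynomial strong coloring numbers; see \cite{Brambles} and the recent preprint \cite{Scol}. We claim no novelty for that case. The main difficulty in the general case is that a set of small independence number may contain arbitrarily many vertices with different neighborhoods.

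Theorem~\ref{main} has the following consequences. The \emph{touching graph} of a family of vertex sets of $G$ has the members of the family as vertices, two being adjacent if they intersect or are joined by an edge of $G$.

\begin{corollary}\label{algo}
Let $\C$ be a hereditary class with strongly sublinear tree-independence number, and fix an integer $\rho\ge0$.
\begin{enumerate}[label=(\alph*)]
\item $\C$ has bounded $\alpha$-degeneracy.
\item The touching graphs of families of sets of radius at most $\rho$ in graphs of $\C$ form a class satisfying the conditions of Theorem~\ref{main}. This class contains all induced subgraphs of the powers $G^{2\rho+1}$, for $G\in\C$.
\item On $\C$, a maximum-weight set of vertices at pairwise distance at least $2\rho+2$ can be approximated within a constant factor in polynomial time.
\item For some $\varepsilon>0$, one can find an independent set of size $k$ in an $n$-vertex graph of $\C$, if one exists, in time $2^{O(k^2)}n^{O(k^{1-\varepsilon})}$.
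\end{enumerate}
\end{corollary}

Part (d) extends, qualitatively, geometric algorithms such as those of Marx and Sidiropoulos \cite{MS}. It requires no geometric representation.

We next turn to fragility. A \emph{$(1-1/r)$-general cover} of $G$ is a nonempty multiset of vertex sets such that each vertex lies in at least a $1-1/r$ fraction of them. Its \emph{width} is the maximum of $\tin(G[A])$ over its members $A$. A class is \emph{fractionally $\tin$-fragile} with \emph{fragility function} $f$ if its graphs have such covers of width at most $f(r)$, for all $r$ \cite{GMY}. A polynomial fragility function implies (i) \cite{Munaro}. In his concluding remarks, Munaro proposes that the converse holds too, and names pseudo-disk graphs as a test case. We prove an approximate converse, analogous to a theorem of Dvo\v r\'ak \cite{Dvorak} for treewidth, and disprove the exact one.

\begin{corollary}\label{weak}
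For every hereditary class $\C$ with strongly sublinear tree-independence number there is $c$ such that, for all $r\ge1$, every nonnull $G\in\C$ has a $(1-1/r)$-general cover of width at most $(2r\log(2\alpha(G)))^c$.
\end{corollary}

\begin{theorem}\label{lower}
For every integer $k\ge1$, some pseudo-disk graph has no $(1-1/r)$-general cover of width less than $k$, where $r=\lceil22000\log(128k)\rceil$. Hence any fragility function for pseudo-disk graphs is at least $2^{\Omega(r)}$.
\end{theorem}

\subsection{Overview of the proof of Theorem~\ref{main}}

The proof passes through a local splitting property. Given an independent set $J$ and a radius $R$, we delete a set of independence number $R^{O(1)}$ so that no ball of radius $R$ contains most of $J$. In Section~\ref{sec:split} we derive this from (i) by duality and random sampling of paths. Section~\ref{sec:sep} then obtains (ii) by growing balls.

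The main step is the construction of the ordering in Section~\ref{sec:order}. We build nested sets $U_0\supseteq U_1\supseteq\cdots$ such that short paths outside $U_{j+1}$ lead from any one vertex to few independent vertices of $U_j$. Whenever a large independent set $J$ violates this, we split $J$ and add the splitting set to $U_{j+1}$. This may create violations at other radii and other levels, so we must show that the process dies out.

The key observation is that two independent sets split at the same level and radius are nearly anticomplete. Each piece of $U_j$, when it arrives, is close to a set of older vertices of bounded independence number. It can therefore be charged for only a bounded number of splittings at each radius, whereas each splitting is charged to many pieces. To keep the bound at arrival valid for the splitting sets themselves, we insert them in an order supplied by induction.

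\section{Preliminaries}

Graphs are finite and simple, and $\log$ has base $2$. We write $\alpha(X)$ for $\alpha(G[X])$. Two vertex sets \emph{touch} if they intersect or an edge joins them, and are \emph{anticomplete} otherwise. The function $\alpha$ is subadditive, and it is additive on anticomplete sets. A set has \emph{radius at most $R$} if it induces a connected graph of radius at most $R$. An \emph{$R$-ball} of a graph is the set of vertices at distance at most $R$ from some vertex in that graph.

Adding a set $S$ to every bag gives
\begin{equation}\label{eq:bag}
\tin(G)\le\alpha(S)+\max\{\tin(C): C\text{ is a component of }G-S\},
\end{equation}
where an empty maximum is $0$. Tree-independence number is monotone under induced minors, and $\tin(K_{t,t})=t$ \cite{DMS}. We also use the following property of cubic expanders.

\begin{lemma}[{see \cite{DN} and \cite[Section~3]{Munaro}}]\label{expander}
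For every sufficiently large even $M$, there is a $3$-regular graph $F$ on $M$ vertices with $\tw(F)+1\ge M/24$.
\end{lemma}

Given an ordering, the \emph{leader} of a nonempty set is its first vertex. The next observation is standard.

\begin{lemma}\label{leader}
Let $B_0,\dots,B_m$ be sets of radius at most $\rho$ such that consecutive sets touch, and let $v$ be the leader of $B_0$. Suppose that no vertex of $B_1,\dots,B_{m-1}$ precedes $v$, and that the leader of $B_m$ is $v$ or precedes $v$. Then $B_m$ meets $\SR_{(m+1)(2\rho+1)}(v)$.
\end{lemma}

\begin{proof}
We may assume that $v\notin B_m$. Walk from $v$ through $B_0,\dots,B_m$ to the leader of $B_m$ in at most $(m+1)(2\rho+1)$ steps. The first vertex of the walk that precedes $v$ lies in $B_m$ and is strongly reachable from $v$.
\end{proof}

\section{The ball-splitting lemma}\label{sec:split}

A hereditary class $\C$ is \emph{splittable} if there is an integer $b\ge1$ with the following property. For every $G\in\C$, every independent set $J$ of $G$, and every integer $R\ge1$, there is a set $S$ with $\alpha(S)\le(2R)^b$ such that every $R$-ball of $G-S$ contains at most $2|J|/3$ vertices of $J$.

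We show that each of (i) and (iii) implies splittability. We first need a density estimate.

\begin{lemma}\label{density}
Let $t\ge2$, $\lambda:=2(2t)^t$, and $0<\rho\le1$. Let $G$ have no induced $K_{t,t}$. Let $\nu$ be a nonnegative vertex weighting of total weight at most $1$ such that $\nu(Q)\le\rho$ whenever $\alpha(Q)<t$. Then
\[
\sum_x\nu(x)\nu(N[x])\le2\lambda\rho^{1/t}.
\]
\end{lemma}

\begin{proof}
If $Y$ is an independent $t$-set, then $\bigcap_{y\in Y}N[y]$ is disjoint from $Y$ and complete to it. Its independence number is thus less than $t$, and so
\begin{equation}\label{eq:common}
\nu\Bigl(\bigcap_{y\in Y}N[y]\Bigr)\le\rho.
\end{equation}
Let $X$ have weight $\mu>2\rho$, and let $L:=\{y\in X:\nu(X\setminus N[y])\le\mu/(2t)\}$. An independent $t$-set in $L$ would violate \eqref{eq:common}. Hence $\alpha(L)<t$, and $\nu(X\setminus L)\ge\mu-\rho>\mu/2$.

Give a tuple of vertices the product of their weights. If $\mu>\lambda\rho$, we can apply the preceding observation $t$ times, each time choosing $y\in X\setminus L$ and replacing $X$ by $X\setminus N[y]$. This shows that the $t$-tuples of distinct, pairwise nonadjacent vertices of $X$ have total weight at least $(\mu/\lambda)^t$.

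Put $\mu_x:=\nu(N[x])$. Apply this bound to the sets $N[x]$ and double count using \eqref{eq:common}. We get $\sum_{x:\mu_x>\lambda\rho}\nu(x)(\mu_x/\lambda)^t\le\rho$. By H\"older's inequality, $\sum_x\nu(x)\mu_x\le\lambda\rho+\lambda\rho^{1/t}\le2\lambda\rho^{1/t}$.
\end{proof}

The next proof embeds an expander by sampling paths, following Korhonen and Lokshtanov \cite{KL}; see also \cite{BC} and the sparsification lemma of \cite{Munaro}. We measure congestion on sets of bounded independence number.

\begin{lemma}\label{split}
Every hereditary class with strongly sublinear tree-independence number is splittable.
\end{lemma}

\begin{proof}
Suppose that $\tin(H)\le c|V(H)|^{1-\beta}$ for all $H\in\C$, where $0<\beta<1$. Then $K_{t,t}\notin\C$ for some $t\ge2$. Let $\lambda$ be as in Lemma~\ref{density}, and fix $G$, $J$, and $R$. Take $F$ from Lemma~\ref{expander} with
\begin{equation}\label{eq:M}
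M/96>c\,(3M(R+1))^{1-\beta},
\end{equation}
and define $\rho$ by $81M^2(R+1)^2\cdot2\lambda\rho^{1/t}=1/2$. We can choose $M$, and hence $1/\rho$, bounded by a polynomial in $R$ that depends only on $\C$.

A \emph{fan} $\Phi$ consists of a vertex $v$, a set $J_\Phi\subseteq J$ with $|J_\Phi|>2|J|/3$, and a $v,u$-path $P_u$ of length at most $R$ for each $u\in J_\Phi$. It suffices to find $S$ that meets some path of every fan, and we may assume that a fan exists. For a set $Q$ with $\alpha(Q)<t$, put
\[
g(Q,\Phi):=|\{u\in J_\Phi:P_u\text{ meets }Q\}|/|J|.
\]
By the minimax theorem, either there is a random such $Q$ with $\mathbb E\,g(Q,\Phi)\ge\rho$ for every fan $\Phi$, or there is a random fan $\Phi$ with $\mathbb E\,g(Q,\Phi)\le\rho$ for every such $Q$.

In the first case, let $S:=\{x:\mathbb P(x\in Q)\ge\rho/(R+1)\}$. Every fan has a path that meets $Q$ with probability at least $\rho$, and this path meets $S$. An independent set $I\subseteq S$ satisfies $|I|\rho/(R+1)\le\mathbb E|I\cap Q|<t$. Hence $\alpha(S)\le t(R+1)/\rho$, which is polynomial in $R$, as required.

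We show that the second case is impossible. Sample $\Phi$ and an independent uniform $u\in J$. Let $P:=V(P_u)$ if $u\in J_\Phi$, and $P:=\varnothing$ otherwise. The weighting $\nu(x):=\mathbb P(x\in P)/(R+1)$ satisfies the hypotheses of Lemma~\ref{density}. Thus two independent copies of $P$ touch with probability at most $q:=(R+1)^2\cdot2\lambda\rho^{1/t}$.

Now sample independent fans $\Phi_i$, for $i\in V(F)$. Given the fans, choose independently for each edge $ij$ a uniform vertex $u_{ij}$ of $J_{\Phi_i}\cap J_{\Phi_j}$, a set of size more than $|J|/3$. Let $P_{ij}$ be the path of $\Phi_i$ ending at $u_{ij}$, and let $B_i$ be the union of the vertex sets of the three paths $P_{ij}$.

Suppose that $i,k$ are distinct and nonadjacent in $F$, and that $ij,kl\in E(F)$. Given the fans, $(u_{ij},u_{kl})$ takes each value with probability at most $9/|J|^2$. So $P_{ij}$ and $P_{kl}$ touch with probability at most $9q$. Since $(3M)^2\cdot9q=1/2$, there is an outcome in which $B_i$ and $B_k$ are anticomplete for all distinct nonadjacent $i,k$. Each $B_i$ is connected, and $B_i$ meets $B_j$ whenever $ij\in E(F)$.

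Let $H:=G[\bigcup_iB_i]$, which has at most $3M(R+1)$ vertices. In any tree decomposition of $H$, replace each bag by the set of indices $i$ such that $B_i$ meets it. The result is a tree decomposition of $F$, so some bag meets at least $M/24$ sets $B_i$. As $F$ is $4$-colorable, at least $M/96$ of these sets are pairwise anticomplete. Hence $\tin(H)\ge M/96$, contradicting \eqref{eq:M}.
\end{proof}

\begin{lemma}\label{back}
Every hereditary class satisfying Theorem~\ref{main}(iii) is splittable.
\end{lemma}

\begin{proof}
Fix an ordering attaining $\ascol_{4R+2}(G)$. The sets of radius at most $R$ containing more than $2|J|/3$ vertices of $J$ pairwise intersect. If there are none, take $S:=\varnothing$. Otherwise, let $v$ be the last of their leaders. By Lemma~\ref{leader}, $S:=\SR_{4R+2}(v)$ meets all of them.
\end{proof}

The fraction $2/3$ can be decreased at polynomial cost.

\begin{lemma}\label{amplify}
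For every splittable class $\C$ there is an integer $b'\ge1$ with the following property. For all $G\in\C$, independent sets $J$, integers $R\ge1$, and $0<\eta<1$, there is a set $S$ with $\alpha(S)\le(2R/\eta)^{b'}$ such that every $R$-ball of $G-S$ contains at most $\eta|J|$ vertices of $J$.
\end{lemma}

\begin{proof}
Put $\ell:=\lceil\log_{3/2}(1/\eta)\rceil$, $R_i:=3^{\ell-i}R$, and $x_i:=(2/3)^i|J|$. Starting from $S_0:=\varnothing$, we construct sets $S_i$ such that every $R_i$-ball of $G-S_i$ contains at most $x_i$ vertices of $J$.

Given $S_i$, choose a maximal family of disjoint $R_{i+1}$-balls of $G-S_i$, each containing more than $x_{i+1}$ vertices of $J$. It has at most $(3/2)^{i+1}$ members. For the center $v$ of each member, let $J_v$ be the part of $J$ in the $R_i$-ball of $G-S_i$ around $v$, so that $|J_v|\le x_i$. Apply splittability to each $J_v$ with radius $R_{i+1}$, and add the resulting sets to $S_i$ to obtain $S_{i+1}$.

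Suppose that an $R_{i+1}$-ball of $G-S_{i+1}$ contains more than $x_{i+1}$ vertices of $J$. By maximality it meets a chosen ball, so all these vertices lie in one set $J_v$. There are then at most $2|J_v|/3\le x_{i+1}$ of them, a contradiction. Finally, $\alpha(S_\ell)\le\ell(3/2)^\ell(2\cdot3^\ell R)^b$, which is polynomial in $R/\eta$.
\end{proof}

\section{Separators in terms of the independence number}\label{sec:sep}

We now grow balls as in Plotkin, Rao, and Smith \cite{PRS}, using $\alpha$ as the volume.

\begin{lemma}\label{separator}
For every splittable class $\C$ there are $\gamma\in(0,1)$ and an integer $d\ge1$ with the following property. Every $G\in\C$ with $\alpha:=\alpha(G)>d$ has a set $S$ with $\alpha(S)\le2\alpha^{1-\gamma}\le\alpha/12$ such that every component $C$ of $G-S$ satisfies $\alpha(C)\le3\alpha/4$.
\end{lemma}

\begin{proof}
Put $\gamma:=1/(2b+2)$, $\delta:=\alpha^{-\gamma}$, and $R:=2\lceil\log_{1+\delta}\alpha\rceil=O(\alpha^\gamma\log\alpha)$. Apply splittability to a maximum independent set $J$ with radius $R$. The resulting set $S_0$ satisfies $\alpha(S_0)\le(2R)^b=O(\sqrt\alpha)$.

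Start with $G':=G-S_0$. Pick a vertex, let $B_i$ be the $i$-ball of $G'$ around it, and put $L_i:=B_i\setminus B_{i-1}$. Some odd $i<R$ satisfies $\alpha(L_{i+1})\le\delta\alpha(B_i)$. Indeed, $B_{i-1}$ and $L_{i+1}$ are anticomplete, so otherwise $\alpha(B_{i+1})>(1+\delta)\alpha(B_{i-1})$ for all such $i$, giving $\alpha(B_R)>\alpha$. Call $B_i$ a \emph{region}, delete $B_{i+1}$ from $G'$, and repeat until $G'$ is empty.

Let $S$ consist of $S_0$ and all the chosen layers $L_{i+1}$. The regions are the components of $G-S$, so their independence numbers sum to at most $\alpha$. Hence $\alpha(S)\le\alpha(S_0)+\delta\alpha\le2\alpha^{1-\gamma}\le\alpha/12$, provided that $d$ is large enough.

A region $C$ lies in an $R$-ball of $G-S_0$, so $|C\cap J|\le2\alpha/3$. Since $J$ is maximum, $\alpha(C)\le|N[C]\cap J|\le2\alpha/3+\alpha(S)\le3\alpha/4$.
\end{proof}

With $d$ as above, a \emph{cell} is a vertex set of independence number at most $d$.

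\begin{corollary}\label{cells}
Every splittable class $\C$ satisfies Theorem~\ref{main}(ii). Moreover, every vertex set $X$ of a graph in $\C$ is the union of at most $\alpha(X)^2$ cells.
\end{corollary}

\begin{proof}
Choose $c\ge d$ with $2+c(3/4)^{1-\gamma}\le c$. Lemma~\ref{separator} and \eqref{eq:bag} give $\tin(G)\le c\,\alpha(G)^{1-\gamma}$ by induction on $\alpha(G)$.

The second assertion is trivial if $\alpha(X)\le d$. Otherwise, apply Lemma~\ref{separator} to $G[X]$. By induction, the number of cells needed is at most $\alpha(S)^2+\sum_C\alpha(C)^2\le(\frac1{144}+\frac34)\alpha(X)^2$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{sec:order}

Fix a splittable class $\C$, with $b'$ and $d$ as in Lemmas~\ref{amplify} and~\ref{separator}. For integers $R\ge1$, set
\[
a:=2b'+2,\quad m:=16d\,2^a,\quad \eta:=\frac1{4m},\quad s(R):=\Bigl(\frac{2(R+1)}{\eta}\Bigr)^{b'},\quad K(R):=k_0(R+1)^a.
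\]
Here $k_0\ge d$ is an even integer so large that
\begin{equation}\label{eq:constants}
2s(R)+\eta K(R)<\frac{K(R)}{2m}\ \text{ for all }R,
\qquad\text{and}\qquad
\sum_{R\ge1}\frac{2dm\,s(R)^2}{K(R)}\le\frac1{20}.
\end{equation}

Fix $G\in\C$. For $X\subseteq V(G)$ and $v\notin X$, let $\Reach_R(v,X)$ be the set of vertices $u$ joined to $v$ by a path of length at most $R$ with no vertex in $X$, except possibly $u$. For $T\subseteq V(G)$, define
\[
\ld_R(T,X):=\max_{v\notin X}\ \alpha\bigl(T\cap\Reach_R(v,X)\bigr).
\]
The load is nondecreasing and subadditive in $T$, and nonincreasing in $X$. A sequence of cells is \emph{good} if $\ld_R(A,A)\le K(R)$ for all $R\ge1$, whenever $A$ is the union of an initial segment. This includes the whole sequence. Cells may overlap, and we count them with multiplicity.

\begin{proposition}\label{good}
Every family of $p$ cells of $G$ is contained in a good sequence of at most $2p$ cells.
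\end{proposition}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. We first describe and analyze a procedure, called a \emph{guard}, and then run one guard for each level. Guards call the induction hypothesis, and we verify below that these calls are legitimate.

\medskip\noindent\emph{Guards.}
A guard maintains sets $X\subseteq T\subseteq V(G)$, which are initially empty and only grow. The set $T$ grows one cell at a time. When a cell $C$ is added, the set $C\setminus T$ of new vertices, if nonempty, is called a \emph{part}. Thus $T$ is partitioned into parts, ordered by arrival. The guard is \emph{stable} if $\ld_R(T,X)<K(R)$ for all $R$.

A stable guard may \emph{receive} a cell, which is added either to $T$ alone or to both $T$ and $X$. The guard then performs \emph{rounds} until it is stable again. A round has two stages.
\begin{enumerate}
\item Set $Z:=\varnothing$ and $\mathcal Z:=\varnothing$. Repeat the following for as long as possible. Choose $R\ge1$, a vertex $v\notin X\cup Z$, and an independent set $J\subseteq T\cap\Reach_R(v,X\cup Z)$ with $|J|=K(R)$. We call $J$ an \emph{$R$-record} with \emph{center} $v$. Apply Lemma~\ref{amplify} to $J$, with radius $R+1$ and fraction $\eta$, to obtain a set $S_J$ with $\alpha(S_J)\le s(R)$. Add $S_J$ to $Z$. By Corollary~\ref{cells}, write $S_J$ as a union of at most $s(R)^2$ cells, and add them to $\mathcal Z$.
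\item By induction, extend $\mathcal Z$ to a good sequence of at most $2|\mathcal Z|$ cells. The guard \emph{outputs} these cells and adds them, in order, to both $T$ and $X$.
\end{enumerate}

\begin{claim}\label{c1}
At all times, $\ld_R(T,X)\le3K(R)$ for every $R$.
\end{claim}

After a cell is received, the load is at most $K(R)+d\le2K(R)$. Consider a round that starts from $(T,X)$ with load at most $2K(R)$. Once an initial segment with union $A$ has been added,
\[
\ld_R(T\cup A,X\cup A)\le\ld_R(T,X\cup A)+\ld_R(A,A)\le3K(R).
\]
At the end of the round we have $Z\subseteq A$, so the first summand is less than $K(R)$ by the stopping rule of stage~1. Hence the next round also starts with load at most $2K(R)$. This proves Claim~\ref{c1}.

\begin{claim}\label{c2}
Any two $R$-records of a guard can be made anticomplete by deleting a total of at most $2s(R)+\eta K(R)$ elements from the two sets.
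\end{claim}

Let $J$ be the earlier record, and let $J'$ be the later one, with center $v'$. When $J'$ is chosen, $S_J\subseteq X\cup Z$. Let $B$ be the $(R+1)$-ball of $G-S_J$ around $v'$. Every vertex of $J'\setminus S_J$ is at distance at most $R$ from $v'$ in $G-S_J$. Thus $J'\setminus S_J$ is anticomplete to $J\setminus(S_J\cup B)$. Each of the independent sets $J,J'$ has at most $s(R)$ vertices in $S_J$, and $|J\cap B|\le\eta K(R)$. This proves Claim~\ref{c2}.

\begin{claim}\label{c3}
If a guard currently has $P$ parts, then it has made at most $2dmP/K(R)$ $R$-records.
\end{claim}

Write $K:=K(R)$. List the vertices of an $R$-record $J$ in order of arrival of their parts, and \emph{charge} $J$ to every part containing one of the last $K/2$ vertices. Parts are cells, so $J$ is charged to at least $K/(2d)$ parts. It suffices to show that each part is charged by fewer than $m$ $R$-records.

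Fix a part $Y$, and let $(T',X')$ be the state just before it arrived. Note that $Y$ is disjoint from $T'$, and hence from $X'$. Let $D$ be a maximal independent set of $G[Y]$, and put
\[
W:=Y\cup\bigcup_{x\in D}\bigl(T'\cap\Reach_{2R+1}(x,X')\bigr).
\]
By Claim~\ref{c1} and the identity $K(2R+1)=2^aK$,
\begin{equation}\label{eq:W}
\alpha(W)\le d+3d\,2^aK\le mK/4.
\end{equation}

Suppose that an $R$-record $J$ with center $v$ is charged to $Y$, and take $y\in J\cap Y$. The first $K/2$ vertices of $J$ lie in $Y\cup T'$. Let $u\in J\cap T'$. There is a walk of length at most $2R$ from $y$ through $v$ to $u$. Its vertices other than $y$ and $u$ were outside $X$ when $J$ was chosen, so they are outside $X'$. Also $y\notin X'$, and $y$ is equal or adjacent to a vertex of $D$. Hence $u\in W$. We conclude that $|J\cap W|\ge K/2$.

If $m$ $R$-records were charged to $Y$, we could apply Claim~\ref{c2} to each pair and take the union of what remains of them in $W$. By \eqref{eq:constants}, this would give
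\[
\alpha(W)>\frac{mK}2-\binom m2\frac K{2m}>\frac{mK}4,
\]
contradicting \eqref{eq:W}. This proves Claim~\ref{c3}.

\medskip
In particular, stage~1 always terminates. By Claim~\ref{c3} and \eqref{eq:constants}, a guard with $P$ parts has put at most $P/20$ cells in total into its families $\mathcal Z$. It has therefore output at most $P/10$ cells.

\medskip\noindent\emph{The levels.}
We maintain families of cells $\mathcal S_0,\mathcal S_1,\dots$. The family $\mathcal S_0$ consists of the $p$ given cells, and the others are initially empty. There is a guard for each $j\ge0$, and its outputs are appended to $\mathcal S_{j+1}$. Guard $j$ must receive every cell of $\mathcal S_j$, adding it to $T$ alone. It must also receive every cell of $\mathcal S_i$ with $i\ge j+2$, adding it to both $T$ and $X$. While some delivery is outstanding, we make one and let the receiving guard perform its rounds.

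Put $n_j:=\sum_{i\ge j}|\mathcal S_i|$. Guard $j$ has at most $n_j$ parts, so at all times
\[
n_{j+1}=|\mathcal S_{j+1}|+n_{j+2}\le n_j/10+n_{j+2}.
\]
Since $n_j=0$ for large $j$, downward induction gives $n_{j+1}\le n_j/5$ for all $j$. Consequently, $n_0=p+n_1\le2p$.

It follows that, whenever a guard reaches stage~2, we have $|\mathcal Z|\le n_0/20<p$. Thus each successive call of the induction hypothesis is legitimate. Moreover, every round makes a record $J$, and $S_J\ne\varnothing$ because $J$ lies in an $R$-ball of $G$. So every round outputs a cell, and the bound $n_0\le2p$ shows that there are finitely many rounds. Each cell is delivered to finitely many guards. Hence the process terminates.

At the end, let $U_j$ be the union of the cells in $\bigcup_{i\ge j}\mathcal S_i$. Guard $j$ is stable in state $(U_j,U_{j+1})$. List the $n_0\le2p$ cells by decreasing index of their family. The union $A$ of any initial segment satisfies $U_{j+1}\subseteq A\subseteq U_j$ for some $j$. Therefore $\ld_R(A,A)\le\ld_R(U_j,U_{j+1})<K(R)$ for all $R$, and the sequence is good.
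\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications (ii)$\Rightarrow$(i) and (iv)$\Rightarrow$(iii) are immediate. Each of (i) and (iii) implies splittability by Lemmas~\ref{split} and~\ref{back}, and splittability implies (ii) by Corollary~\ref{cells}. It remains to show that splittability implies (iv).

Apply Proposition~\ref{good} to the singletons of $V(G)$. Order the vertices by the first cell containing them, breaking ties arbitrarily. Let $C$ be the first cell containing $v$, and let $A$ be the union of the preceding cells. No vertex after $v$ lies in $A$, so $\SR_r(v)\subseteq C\cup(A\cap\Reach_r(v,A))$. Hence $\alpha(\SR_r(v))\le d+k_0(r+1)^a$ for all $r\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{algo}]
Fix an ordering of $G\in\C$ as in (iv). For (a), take the last vertex of any induced subgraph and use $r=1$.

For (b), order the members of the family by their leaders, breaking ties arbitrarily. Let $B$ be a member with leader $v$. By Lemma~\ref{leader}, every member strongly $r$-reachable from $B$ in the touching graph meets $\SR_{(r+1)(2\rho+1)}(v)$. Pairwise anticomplete members meet this set in distinct, pairwise nonadjacent vertices. So the hereditary class of these touching graphs satisfies (iv). The graph $G^{2\rho+1}$ is the touching graph of the $\rho$-balls around the vertices of $G$.

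On graphs of $\alpha$-degeneracy at most a fixed $D\ge1$, a maximum-weight independent set can be $D$-approximated in polynomial time \cite{YB}. Applying this to $G^{2\rho+1}$, using (a) and (b), gives (c).

For (d), run this approximation on $G$ with unit weights. If it returns fewer than $k$ vertices, then $\alpha(G)<Dk$, and (ii) gives $\tin(G)\le\kappa$ for some $\kappa=O(k^{1-\varepsilon})$. A tree decomposition of independence number at most $8\kappa$ can then be found in time $2^{O(\kappa^2)}n^{O(\kappa)}$ \cite{DFGKM}. Given it, a maximum independent set can be found in time $n^{O(\kappa)}$ \cite{DMS}.
\end{proof}

\section{Fractional tree-$\alpha$-fragility}

\begin{proof}[Proof of Corollary~\ref{weak}]
Put $\alpha:=\alpha(G)$, $L:=\lfloor\log\alpha\rfloor+1$, $\delta:=1/(rL)$, and $R:=\lceil\log_{1+\delta}\alpha\rceil+1=O(rL^2)$. Let $\kappa:=c(4R+2)^a$, with $c,a$ as in Theorem~\ref{main}(iii). Fix nonnegative vertex weights $w$. We prove by induction on $i$ that every induced subgraph $H$ with $\alpha(H)<2^i$ has a set $X$ with $w(X)\le i\delta\,w(V(H))$ and $\tin(H-X)\le i\kappa$.

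The case $i=0$ is trivial. For $i\ge1$, the subsets of $V(H)$ of radius at most $R$ and independence number at least $2^{i-1}$ pairwise touch. As in Lemma~\ref{back}, some $S$ with $\alpha(S)\le\kappa$ meets all of them.

Start with $H':=H-S$. A maximal independent set is dominating, so some closed neighborhood $B_1$ in $H'$ has weight at least $w(V(H'))/\alpha$. The balls $B_j$ of $H'$ with the same center therefore satisfy $w(B_{j+1})\le(1+\delta)w(B_j)$ for some $1\le j\le R$. Put $B_{j+1}\setminus B_j$ into $X$, delete $B_{j+1}$ from $H'$, and repeat. This costs at most $\delta\,w(V(H))$. Each resulting region $B_j$ avoids $S$, so $\alpha(B_j)<2^{i-1}$. Applying the induction hypothesis to the regions and using \eqref{eq:bag} completes the step.

Taking $i=L$, we obtain for every $w$ a set $X$ with $w(X)\le w(V(G))/r$ and $\tin(G-X)\le L\kappa$. By linear programming duality, there is a rational probability distribution on sets $X$ with $\tin(G-X)\le L\kappa$ in which each vertex appears with probability at most $1/r$. Their complements, taken with suitable multiplicities, form the cover.
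\end{proof}

The graph for Theorem~\ref{lower} consists of nested cyclic chains of pseudo-disks. Each chain runs forward and back along half of its parent. Small tree-independence number forces most chains to be cut, and cuts are inherited by the children. A potential function shows that cuts accumulate unless many vertices are deleted.

\begin{proof}[Proof of Theorem~\ref{lower}]
Put $n:=64k$, $\Lambda:=\log(2n)$, $M:=16kr$, and $h:=\lceil100n\Lambda\rceil$. For each of the $n$ points $x\in\frac12+\mathbb Z_n$ of the circle $\mathbb R/n\mathbb Z$, define the \emph{fold} $\varphi_x(\theta):=x+\operatorname{dist}(\theta,-\frac12)$. It is $1$-Lipschitz and maps $\mathbb Z_n$ two-to-one onto the \emph{half} $H_x$, consisting of the $n/2$ positions following $x$.

Take a rooted tree of height $h$ in which every node of depth less than $h$ has $M$ children of each \emph{type} $x$. The vertices of $G$ are the pairs $(b,i)$, where $b$ is a node and $i\in\mathbb Z_n$. If $b'$ is $b$ or an ancestor of $b$, the \emph{projection} of $(b,i)$ to $b'$ is the image of $i$ under the folds along the tree path from $b$ to $b'$. We join $(b,i)$ to a different vertex $(b',j)$ if this projection is within distance $1$ of $j$. There are no other edges.

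\medskip\noindent\emph{A pseudo-disk representation.}
Choose $\gamma>0$ and $\frac34>w_0>\dots>w_h>\frac12+\gamma$. Give each node $b$ of depth $t$ an annulus $(\mathbb R/n\mathbb Z)\times[0,1]$. Represent $(b,i)$ in it by $[i-w_t,i+w_t]\times[0,1]$ for even $i$, and by $[i-w_t,i+w_t]\times[0.1,0.9]$ for odd $i$.

Embed the root annulus in the plane. Embed the children of each node as disjoint thin loops in the portion $(\mathbb R/n\mathbb Z)\times(0.2,0.8)$ of its annulus. A child of type $x$ runs from $x$ to $x+n/2$ and back. Its first coordinate is transformed by $\varphi_x$, except in the $\gamma$-neighborhoods of its two turning points, which are mapped within $\gamma$ of $x$ and $x+n/2$, respectively.

Let $b'$ be a proper ancestor of $b$. The region of $(b,i)$ lies inside that of $(b',j)$ if its projection is $j$. If the projection is $j\pm1$, the boundary of $(b',j)$ crosses it in a single transversal segment. Otherwise the regions are disjoint. Consecutive regions of one node have two boundary crossings, and regions of incomparable nodes are disjoint. So $G$ is a pseudo-disk graph.

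\medskip\noindent\emph{Blocked arcs.}
Suppose that $G$ has a $(1-1/r)$-general cover of width less than $k$. Let $b_0,\dots,b_h$ be a uniformly random root-to-leaf path. By averaging, the complement $X$ of some member satisfies $\tin(G-X)<k$ and
\begin{equation}\label{eq:delta}
\sum_{t=0}^h\mathbb E\,\delta(b_t)\le\frac{h+1}r,\qquad\text{where }\delta(b):=\frac{|\{i:(b,i)\in X\}|}n.
\end{equation}
An \emph{arc} is a nonempty proper cyclic interval of $\mathbb Z_n$. A path \emph{crosses} an arc $I$ at $b$ if it avoids $X$, uses only vertices from the subtree rooted at $b$, and projects into $I$, with its ends projecting to the ends of $I$. Such a path visits every position of $I$. If there is no such path, $I$ is \emph{blocked} at $b$.

A blocked arc contains a position $i$ with $(b,i)\in X$. In an inclusion-minimal blocked arc this holds for every interior position $i$. Otherwise, $(b,i)$ would link paths crossing the two maximal proper subarcs. Thus pairwise disjoint minimal blocked arcs have total size at most $3\delta(b)n$.

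Call $b$ \emph{typical} if $\delta(b)\le1/100$ and all sixteen arcs $I_j:=\{4kj,\dots,4kj+4k-1\}$ are blocked at $b$. Each fold maps $I_j$ isometrically onto an arc. If $\delta(b)\le1/32$, that arc contains the positions of $k$ pairwise nonadjacent vertices $(b,i)\notin X$. Then $I_j$ is crossed at fewer than $k$ children of $b$ of that type, since otherwise $G-X$ would have $K_{k,k}$ as an induced minor. By Markov's inequality and $16k/M=1/r$, for $t\ge1$ we obtain
\begin{equation}\label{eq:typical}
\mathbb P(b_t\text{ is not typical})\le100\,\mathbb E\,\delta(b_t)+32\,\mathbb E\,\delta(b_{t-1})+1/r.
\end{equation}

\medskip\noindent\emph{The potential.}
We assign to each node a maximal family of disjoint minimal blocked arcs, called its \emph{zones}. At the root, the choice is arbitrary. At a child of type $x$, take the two preimages of every zone of the parent contained in $H_x$. These are blocked at the child. Shrink them to minimal blocked arcs, and extend the family to a maximal one.

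In a family of disjoint arcs, each arc $Z$ and its cyclic successor $Z'$ (possibly $Z'=Z$) determine a \emph{span} of length $\ell=|Z|+g+|Z'|\le2n$, where $g$ is the number of positions between them. The \emph{potential} of the family is the sum of $\log(2n/\ell)$ over its spans. It lies in $[0,n\Lambda]$, and it does not decrease when an arc is shrunk or added. Let $\Psi(b)$ be the potential of the zones of $b$.

Fix a non-leaf node $b$, and let $z\le3\delta(b)n$ be the total size of its zones. Let $\Psi_x$ be the potential of the family of preimages for type $x$. Every child of type $x$ has potential at least $\Psi_x$. Put $\Delta_x:=\frac12(\Psi_x+\Psi_{x+n/2})-\Psi(b)$. A span lying in $H_x$ or in $H_{x+n/2}$ is reproduced twice, and there are at most four other spans. Hence $\Delta_x\ge-4\Lambda$.

Suppose that $b$ is typical. Every $I_j$ meets a zone and every zone is shorter than $n/16$, so every half contains a zone. If neither $x$ nor $x+n/2$ is interior to a zone, these points cut two different spans. A span cut into lengths $\ell'$ and $\ell''$ is replaced by spans of lengths $2\ell'$ and $2\ell''$, one for each of the two types. Its contribution to $\Delta_x$ is
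\[
\frac12\log\frac{(\ell'+\ell'')^2}{4\ell'\ell''}.
\]
This is nonnegative, and it exceeds $1/5$ if $\min(\ell',\ell'')\le(\ell'+\ell'')/4$. The latter inequality fails for at most $\ell/2+1$ cutting points of a span of length $\ell$. There are at most $z$ spans, and their total length is $n+z$. Also, $x$ or $x+n/2$ is interior to a zone for at most $2z$ values of $x$. So, for uniform $x$, we have $\Delta_x>1/5$ with probability at least $\frac12-\frac{7z}{2n}>\frac13$, and $\Delta_x<0$ with probability at most $6\delta(b)$.

Combining the typical and the atypical cases gives
\[
\mathbb E\,\Psi(b_{t+1})-\mathbb E\,\Psi(b_t)\ge\frac1{15}-24\Lambda\,\mathbb E\,\delta(b_t)-5\Lambda\,\mathbb P(b_t\text{ is not typical}).
\]
Sum over $1\le t<h$. By \eqref{eq:delta}, \eqref{eq:typical}, and $r\ge22000\Lambda$,
\[
n\Lambda\ge\frac{h-1}{15}-\frac{689\Lambda(h+1)}r\ge\frac{h-3}{30}.
\]
This contradicts the choice of $h$.
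\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} extends the equivalence theorem of \cite{Munaro} by conditions that involve neither the number of vertices nor the clique number. Theorem~\ref{lower} shows that polynomial-rate fragility cannot be added to the list.

We do not settle whether pseudo-disk graphs are fractionally $\tin$-fragile with \emph{some} fragility function \cite[Question~7]{GMY}. We show only that such a function would have to be at least exponential. Our proof of Theorem~\ref{main} is also existential, and we have not optimized its exponents. It would be interesting to compute the ordering in (iv) in polynomial time, and to determine the best dependence of $a$ on the exponent in (i).

\end{document}
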